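\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\dz}[1]{|#1|_{\Z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\title[MULTIPLICATIVE APPROXIMATION ON AFFINE SUBSPACES]{HAUSDORFF DIMENSION OF MULTIPLICATIVELY APPROXIMABLE POINTS ON AFFINE SUBSPACES AND THEIR NONDEGENERATE SUBMANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

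\begin{document}

\begin{abstract}
For every affine subspace of $\R^n$ and every exponent we find the Hausdorff dimension of the set of simultaneously multiplicatively approximable points. No Diophantine condition is imposed. When no coordinate is constant on the subspace, we prove that the codimension of this set is inherited by nondegenerate submanifolds as long as it is small.
\end{abstract}

\maketitle

\section{Introduction}

Write $\dz{\cdot}$ for the distance to the nearest integer. The simultaneous multiplicative exponent of $\y=(y_1,\ldots,y_n)\in\R^n$ is
\begin{equation}
\sigma^\times(\y)=\sup\big\{v\mid \dz{qy_1}\cdots\dz{qy_n}<q^{-v}\text{ for infinitely many }q\in\N\big\}.
\end{equation}
It is at least $1$ by Dirichlet's theorem, and it exceeds $1$ exactly when $\y$ is very well multiplicatively approximable. For $v\geq1$ and a submanifold $\MM$ of $\R^n$ put
\begin{equation}
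W_v^\times=\{\y\mid\sigma^\times(\y)\geq v\},\qquad \codim_\MM W=\dim\MM-\dim(W\cap\MM),
\end{equation}
where $\dim$ is Hausdorff dimension and $\dim\emptyset=0$.

Kleinbock and Margulis \cite{KM} proved that $W_v^\times$ is null on nondegenerate submanifolds of $\R^n$ for $v>1$. Kleinbock \cite{K1,K2} found that strong extremality and the ordinary exponent pass from an affine subspace to its nondegenerate submanifolds. Zhang \cite{Zhang} proved the same for the dual multiplicative exponent of a hyperplane and computed that exponent. Inheritance of multiplicative exponents in every codimension follows from the work of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. All these results concern almost every point. They do not give the size of the set of points with a larger exponent.

Bovey and Dodson \cite{BD} showed that $W_v^\times$ has codimension
\begin{equation}\label{eq:classical}
\frac{v-1}{v+1}
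\end{equation}
in $\R^n$, and Beresnevich and Velani \cite{BV2} obtained the same value on nondegenerate planar curves. For ordinary simultaneous approximation, the dimension on nondegenerate submanifolds of $\R^n$ is known near the Dirichlet exponent \cite{BY,SST}. On affine subspaces it is known in certain ranges under Diophantine conditions \cite{HL,Huang}. The multiplicative convergence theorem for Lebesgue measure was recently proved on nondegenerate manifolds \cite{BDY,CSTY}, and on affine subspaces satisfying a Diophantine condition \cite{CSTY}.

We determine $\codim_\LL W_v^\times$ for every affine subspace $\LL$ and every $v$, and we extend the inheritance principle from measure to dimension. Let $\LL$ have dimension $d\geq1$, and let $h\colon\R^d\to\LL$ be an affine isomorphism. Write $\widetilde z=(1,z)$ and define the $(d+1)\times(n+1)$ matrix $P$ by
\begin{equation}
b_0+b_1h_1(z)+\cdots+b_nh_n(z)=\widetilde z\cdot Pb,\qquad b=(b_0,\ldots,b_n).
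\end{equation}
Everything will be expressed through the number of integer forms that are small on $\LL$:
\begin{equation}
N(\bt,r)=\#\big\{b\in\Z^{n+1}\mid |b_i|\leq e^{t_i}\ (1\leq i\leq n),\ \|Pb\|\leq e^{-r}\big\},
\end{equation}
where $\bt\in\R^n$ and $r\in\R$. For $\btau\in[0,\infty)^n$ let $|\btau|=\sum\tau_i$, and let $\tau_*$ be the largest $\tau_i$ among the coordinates that are not constant on $\LL$. Set
\begin{equation}
\delta_\LL(\btau)=\limsup_{T\to\infty}\frac{\log N(T\btau,T)}{T},\qquad
\gamma_\LL(\btau)=\frac{\big(|\btau|-1-\delta_\LL(\btau)\big)_+}{1+\tau_*},
\end{equation}
where $x_+=\max(x,0)$.

A smooth submanifold of $\LL$ is nondegenerate in $\LL$ at a point if the partial derivatives of positive order of a parametrization span the linear part of $\LL$ there. Null sets matter for dimension. So by a \emph{nondegenerate submanifold of $\LL$} we mean a nonempty, relatively compact, open subset of a $C^\infty$ submanifold that is nondegenerate in $\LL$ at every point.

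\begin{theorem}\label{thm:inherit}
Let $\LL$ be an affine subspace of $\R^n$ on which no coordinate is constant, and let $\MM$ be a nondegenerate submanifold of $\LL$. There is $\kappa>0$ with the following property. If $v\geq1$ and one of the three numbers
\begin{equation}
\codim_\MM W_v^\times,\qquad \codim_\LL W_v^\times,\qquad \min_{|\btau|=v}\gamma_\LL(\btau)
\end{equation}
is less than $\kappa$, then all three are equal.
\end{theorem}

The third number is continuous in $v$ and vanishes at $v=1$. The second tends to $1$ as $v\to\infty$ by the Jarn\'\i k--Besicovitch theorem. Hence Theorem \ref{thm:inherit} always covers an interval of exponents along which the codimension rises from $0$ to $\kappa$, however well $\LL$ is approximated by rational subspaces.

For large exponents the formula has to take intermediate scales into account. We say that $(\bt,T)$ has an \emph{$\eta$-gap} if $N(\bt,T-\eta T)=N(\bt,T+\eta T)$.

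\begin{condition}\label{cond}
For every $\epsilon>0$ there are $\eta>0$ and pairs $(\bt,T)$ with $T$ arbitrarily large, such that $\|\bt/T-\btau\|\leq\epsilon$, the pair has an $\eta$-gap, and
\begin{equation}\label{eq:growth}
N(\bt,T-u)\leq e^{(1+c)u}N(\bt,T)\qquad\text{for all }u\geq0.
\end{equation}
\end{condition}

Let $c_\LL(\btau)\in[0,\infty]$ be the infimum of the $c\geq0$ for which Condition \ref{cond} holds.

\begin{theorem}\label{thm:all}
For every affine subspace $\LL$ of $\R^n$ of positive dimension and every $v\geq1$,
\begin{equation}
\codim_\LL W_v^\times=\inf_{|\btau|=v}c_\LL(\btau).
\end{equation}
\end{theorem}

For hyperplanes the answer depends only on the two invariants that appear in \cite{Zhang}. Let $\sigma(\mathbf a)$ be the supremum of the $w$ for which $\max_i\dz{qa_i}<q^{-w}$ has infinitely many solutions $q\in\N$.

\begin{theorem}\label{thm:hyper}
Let $n\geq2$ and let $\LL$ be the hyperplane parametrized by
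\begin{equation}\label{eq:hyper}
h(z)=(a_1z_1+\cdots+a_{n-1}z_{n-1}+a_n,\,z_1,\ldots,z_{n-1}).
\end{equation}
Put $\sigma=\sigma(a_1,\ldots,a_n)$, and suppose that exactly $s-1$ of $a_1,\ldots,a_{n-1}$ are nonzero. If $s\geq2$, then for all $v\geq1$
\begin{equation}\label{eq:formula}
\codim_\LL W_v^\times=\min\left\{\frac{v-1}{v+1},\ \Big(\frac{sv}{s+v}-\frac{\sigma}{1+\sigma}\Big)_+\right\},
\end{equation}
where $\sigma/(1+\sigma)=1$ for $\sigma=\infty$. If $s=1$, the second entry of the minimum is replaced by $(v-\sigma)_+/\big(1+(v-\sigma)_+\big)$.
\end{theorem}

By \cite{K1}, this hyperplane is strongly extremal if and only if $\sigma\leq s$. On $[1,\infty)$ the function $\frac{sv}{s+v}-\frac{v-1}{v+1}$ is smallest at $v=1$ when $s\geq3$, and at $v=\sqrt2$ when $s=2$. Thus for $s\geq3$ the classical value \eqref{eq:classical} holds for all $v$ exactly when $\LL$ is strongly extremal. For $s=2$ it holds for all $v$ exactly when
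\begin{equation}
\sigma\leq\tfrac12+\sqrt2 .
\end{equation}
So some strongly extremal lines in the plane violate \eqref{eq:classical} on an interval of exponents.

All three theorems come from Theorem \ref{thm:weighted}, which treats arbitrary weights. In \S2 we attach a pair of dual measures to $\LL$, and in \S3 we restrict them to submanifolds. The lower bounds are proved in \S4, and hyperplanes are treated in \S5.

\section{Duality}

Let $K\subset\R^{n+1}$ be a symmetric convex body with polar $K^*$ and successive minima $\lambda_j$. The number $\#K$ of its integer points is comparable to $\prod\max(1,\lambda_j^{-1})$. With Minkowski's second theorem and Mahler's duality theorem \cite{Cassels}, this gives
\begin{equation}\label{eq:lattice}
\#(\lambda K)\ll\lambda^{n+1}\,\#K\quad(\lambda\geq1),\qquad \#K\asymp\vol(K)\,\#K^* .
\end{equation}
If $K$ is the unit ball of a Euclidean norm, then also
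\begin{equation}\label{eq:covol}
\#K\asymp\max_\Gamma\|\Gamma\|^{-1}.
\end{equation}
Here $\Gamma$ runs over the primitive subgroups of $\Z^{n+1}$, $\|\Gamma\|$ is the covolume, and $\|\{0\}\|=1$.

\begin{lem}\label{lem:compare}
The function $\gamma_\LL$ is continuous, and $\gamma_\LL\leq c_\LL$.
\end{lem}

\begin{proof}
By \eqref{eq:lattice}, moving each argument of $\log N$ by at most $u$ changes its value by $O(1+u)$. So $\delta_\LL$ is Lipschitz.

If $|b_i|\leq e^{\tau_iT}$ for $i\geq1$, the linear part of the form $b$ on $\LL$ is $O(e^{\tau_*T})$. There are then $\gg e^{\tau_*T}$ choices of $b_0$ with $\|Pb\|\ll e^{\tau_*T}$. Therefore $N(T\btau,-\tau_*T)\gg e^{(|\btau|+\tau_*)T}$. Taking $u=(1+\tau_*)T$ in \eqref{eq:growth} gives
\[|\btau|+\tau_*\leq(1+c)(1+\tau_*)+\delta_\LL(\btau)+O(\epsilon).\]
Letting $\epsilon\to0$ yields $c\geq\gamma_\LL(\btau)$.
\end{proof}

Fix smooth even functions $\varphi$ on $\R$ and $\Psi$ on $\R^{d+1}$. We take both nonnegative, supported in the unit ball, equal to $1$ at the origin, and with nonnegative Fourier transform. Write $e(x)=e^{2\pi ix}$ and
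\begin{equation}\label{eq:Phi}
\Phi_t(y)=\sum_{k\in\Z}\varphi(ke^{-t})e(ky)=e^t\sum_{p\in\Z}\widehat\varphi\big(e^t(y-p)\big)\geq0 .
\end{equation}
Given $(\bt,T)$, put $Q=e^T$ and
\begin{equation}
A(R)=\frac{N(\bt,T-\log R)}{N(\bt,T)},\qquad
\nu=\frac1{N_0}\sum_{b\in\Z^{n+1}}\ \prod_{i=1}^n\varphi(b_ie^{-t_i})\ \delta_{QPb}.
\end{equation}
Here $\delta_\xi$ is a point mass, and $N_0\geq1$ is chosen so that the closed unit ball has $\nu$-measure $1$. By \eqref{eq:lattice}, for $R\geq1$,
\begin{equation}\label{eq:A}
\nu(B(0,R))\asymp A(R)\asymp A(2R),\qquad A(R)\ll R^{n+1}.
\end{equation}
In this notation \eqref{eq:growth} reads $A(R)\leq R^{1+c}$. An $\eta$-gap implies that $\nu$ vanishes on $\{R_0^{-1}<\|\xi\|\leq R_0\}$, where $R_0=e^{\eta T}$.

By Poisson summation in $b_0$, the Fourier transform of $\nu$ is a positive measure $\beta$ on $\R^{d+1}$. It is carried by the hyperplanes $w_0=q/Q$, $q\in\Z$. On each of them it has density
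\begin{equation}\label{eq:beta}
\frac1{N_0Q}\prod_{i=1}^n\Phi_{t_i}\big(Q(wP)_i\big),
\end{equation}
and $Q(wP)_i=qh_i(z)$ when $w=(q/Q)\widetilde z$.

Call $z\in\R^d$ \emph{resonant} for $(\bt,T)$ if some integer $q\in[Q,2Q]$ satisfies $\dz{qh_i(z)}\leq e^{-t_i}/(20n)$ for all $i$. In that case $w=(q/Q)\widetilde z$ satisfies
\begin{equation}\label{eq:resonant}
\dz{w\cdot\xi}\leq1/20\qquad\text{for all }\xi\in\supp\nu .
\end{equation}

\begin{lem}\label{lem:dual}
Let $K\subset\R^{d+1}$ be a symmetric convex body. Then
\[\beta(w+K)\ll\vol(K)\,\nu(K^*)\]
for every $w$. The reverse inequality holds if $w$ satisfies \eqref{eq:resonant}, in particular if $w=0$.
\end{lem}

\begin{proof}
Let $F$ be $\widehat\Psi$ composed with a linear map adapted to the John ellipsoid of $K$. We can arrange that $F\gg1$ on $K$, and that $\widehat F$ is $O(\vol K)$ and supported in $K^*$. The identity
\[\int F(\cdot-w)\,d\beta=\int\widehat F(\xi)\cos(2\pi w\cdot\xi)\,d\nu(\xi)\]
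gives the first claim. For the second use $\Psi$ in place of $\widehat\Psi$, arranging that $F\leq1_K$, $\widehat F\geq0$, and $\widehat F\gg\vol K$ on $K^*$. The cosine is now at least $1/2$.
\end{proof}

The next lemma explains the gap in Condition \ref{cond}. If there is no gap, the approximable points lie near a hyperplane of $\LL$.

\begin{lem}\label{lem:gap}
Fix $\btau$, $0<\eta<1/5$ and a compact set $\Omega\subset\R^d$. Let $E_k$ be the set of $z\in\Omega$ for which some integer $q\in[e^k,e^{k+1}]$ satisfies $\dz{qh_i(z)}\leq e^{-(\tau_i-2\eta)k}$ for all $i$. Put
\[t_i=(\tau_i-8\eta)k,\qquad T=(1+5\eta/2)k.\]
For large $k$, all points of $E_k$ are resonant for $(\bt,T)$, and one of the following holds:
\begin{enumerate}
\item[(i)] some unit vector $\xi$ satisfies $|\xi\cdot\widetilde z|\leq e^{-\eta k/(d+1)}$ for all $z\in E_k$;
\item[(ii)] $(\bt,T)$ has an $\eta$-gap.
\end{enumerate}
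\end{lem}

\begin{proof}
Multiplying $q$ by $\lceil e^T/q\rceil\leq2e^{5\eta k/2}$ proves resonance.

Suppose that (i) fails. Choosing points one at a time, we find $z_0,\ldots,z_d\in E_k$ with $|\det(\widetilde z_0,\ldots,\widetilde z_d)|\geq e^{-\eta k}$. Let $q_j$ be the integer attached to $z_j$, and let $b$ be counted by $N(\bt,k+\eta k)$. The number $q_j\widetilde z_j\cdot Pb$ has absolute value less than $1/2$, and it is within $ne^{-6\eta k}$ of an integer. So its absolute value is at most $ne^{-6\eta k}$. Cramer's rule gives $\|Pb\|\ll e^{-k-5\eta k}$. Hence $N(\bt,\cdot)$ is constant on $[k+\eta k,k+4\eta k]$, and this interval contains $[T-\eta T,T+\eta T]$.
\end{proof}

\section{Quantitative Nondivergence}

Let $\MM$ be a nondegenerate submanifold of $\LL$, of dimension $m$. Near a point of its closure, parametrize the ambient submanifold by $h\circ g$, where $g$ is a smooth map from a neighborhood of $0\in\R^m$ to $\R^d$. Put $\tg=(1,g)$, and let a prime denote $\partial/\partial x_1$. The following is a local version of the fibering arguments used, for example, in \cite{CSTY}.

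\begin{lem}\label{lem:fiber}
After a change of coordinates, for every $\xi\neq0$ the function $\xi\cdot\tg(x_1,0,\ldots,0)$ has a nonzero Taylor series at $0$.
\end{lem}

\begin{proof}
For a polynomial map $\pi\colon\R\to\R^{m-1}$ with $\pi(0)=0$, let $V_\pi$ be the space of $\xi$ for which $\xi\cdot\tg(t,\pi(t))$ has zero Taylor series. Choose $\pi$ with $\dim V_\pi$ minimal. The space $V_\pi$ is cut out by the Taylor coefficients up to some order $l$.

Suppose $0\neq\xi\in V_\pi$. By nondegeneracy the Taylor series $G(t,\zeta)$ of $\xi\cdot\tg(t,\pi(t)+\zeta)$ is nonzero. Let $G_j$ be its lowest nonzero homogeneous part in $\zeta$, and choose $\zeta_0$ with $G_j(t,\zeta_0)\neq0$. Then $G(t,t^k\zeta_0)\neq0$ for large $k$. If also $k>l$, adding $t^k\zeta_0$ to $\pi$ makes $V_\pi$ strictly smaller. So $V_\pi=0$, and we use the coordinates $(t,\zeta)$.
\end{proof}

A function $f$ is \emph{$(C,\alpha_0)$-good} on an open set if, for every ball $B$ in that set and every $\epsilon>0$,
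\[\vol\{x\in B\mid|f(x)|<\epsilon\sup\nolimits_B|f|\}\leq C\epsilon^{\alpha_0}\vol B.\]
Consider the functions
\begin{equation}\label{eq:family}
\xi_1\cdot\tg,\qquad \zeta\cdot g',\qquad(\xi_1\cdot\tg)(\xi_2\cdot\tg')-(\xi_2\cdot\tg)(\xi_1\cdot\tg'),
\end{equation}
with $\xi_1,\xi_2$ orthonormal and $\|\zeta\|=1$. They form a compact family in the $C^\infty$ topology, and each has a nonzero Taylor series by Lemma \ref{lem:fiber}. By \cite[Proposition 3.4]{BKM}, all members of such a family are $(C,\alpha_0)$-good on one neighborhood of $0$, with common constants. Fix a closed ball $U$ centered at $0$ such that $3^{n+4}U$ lies in this neighborhood. Implied constants in this section may depend on $g$, $U$ and $\LL$, but not on $(\bt,T)$.

We need nondivergence for subgroups of all ranks at once. Estimates of this kind also appear in \cite{BS}.

\begin{lem}\label{lem:qnd}
Let $\|\cdot\|_x$ be Euclidean norms on $\R^{n+1}$ depending continuously on $x$, such that all functions $x\mapsto\|\Gamma\|_x$ are $(C',\alpha_0)$-good on $3^{n+4}U$. Put
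\[Z(x)=\max_\Gamma\|\Gamma\|_x^{-1},\qquad Z^*=\max_\Gamma\Big(\sup_{x\in3U}\|\Gamma\|_x\Big)^{-1}.\]
Then $\vol\{x\in3U\mid Z(x)>KZ^*\}\ll K^{-\alpha_0/(n+3)}$ for $K\geq1$.
\end{lem}

\begin{proof}
Put $\rho=1/Z^*$, so that $\sup_{3U}\|\Gamma\|_x\geq\rho$ for every $\Gamma$. Apply \cite[Theorem 4.1]{KM} to the poset of all primitive subgroups, including $\{0\}$. For $0<\epsilon\leq1$ it gives a set of measure $O(\epsilon^{\alpha_0})$, outside which each $x\in3U$ has a chain $\Gamma_1\subset\cdots\subset\Gamma_k$ with two properties:
\begin{enumerate}
\item[(i)] $\epsilon\rho\leq\|\Gamma_j\|_x\leq\rho$ for all $j$;
\item[(ii)] every other primitive subgroup comparable with all the $\Gamma_j$ has covolume at least $\rho$.
\end{enumerate}
Put $\Gamma_{k+1}=\Z^{n+1}$. For any primitive $\Gamma$, submodularity of covolumes gives
\[\|\Gamma\cap\Gamma_{j+1}\|_x\geq\|\Gamma\cap\Gamma_j\|_x\,\frac{\|\Gamma_j+(\Gamma\cap\Gamma_{j+1})\|_x}{\|\Gamma_j\|_x}\geq\epsilon\,\|\Gamma\cap\Gamma_j\|_x ,\]
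because the saturation of the sum lies between $\Gamma_j$ and $\Gamma_{j+1}$. Also $\|\Gamma\cap\Gamma_1\|_x\geq\epsilon\rho$ and $k\leq n+2$. Hence $\|\Gamma\|_x\geq\epsilon^{n+3}\rho$.
\end{proof}

The next lemma is an analogue of \cite[Theorem 1.4]{BKM} for an arbitrary $\LL$. Many forms may be small on all of $\LL$, so there is no useful lower bound for the first minimum. We compare two lattice point counts instead.

\begin{lem}\label{lem:tangent}
There is $\alpha>0$ with the following property. Let $S\geq1$ and $A(S)\ll S^{1.1}$. Then the set of $x\in3U$ for which some $\xi\in\supp\nu$ satisfies
\begin{equation}\label{eq:tangent}
S/2\leq\|\xi\|\leq S,\qquad|\xi\cdot\tg(x)|\leq S^{0.02},\qquad|\xi\cdot\tg'(x)|\leq S^{0.86}
\end{equation}
has measure $O(S^{-\alpha})$.
\end{lem}

\begin{proof}
We may assume that $S$ is large. Define $K$ by $K^{n+3}=S^{0.01}$, and write $\xi(b)=QPb$. For $a=(a_1,a_2,a_3)$ with $1\leq a_1\leq a_2\leq a_3$, set
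\[\|b\|_{x,a}^2=\sum_{i=1}^n\frac{b_i^2}{K^2e^{2t_i}}+\frac{(\xi(b)\cdot\tg(x))^2}{a_1^2}+\frac{(\xi(b)\cdot\tg'(x))^2}{a_2^2}+\frac{\|\xi(b)\|^2}{a_3^2}.\]
Let $Z(x,a)$ and $Z^*(a)$ be the corresponding quantities of Lemma \ref{lem:qnd}.

We first compute covolumes. Given $\Gamma$, choose a basis $b^{(j)}$ of its real span that is orthogonal both for the first sum above and for the form $\|\xi(b)\|^2$. Normalize it to have the same exterior product as a basis of $\Gamma$. Let $u_j^2$ and $v_j^2$ be the values of the two forms at $b^{(j)}$. Order the basis so that $v_j/u_j\in[0,\infty]$ is nonincreasing. Expanding the Gram determinant gives
\[\|\Gamma\|_{x,a}^2=\sum_J\prod_{j\notin J}u_j^2\prod_{j\in J}\frac{v_j^2}{a_3^2}\left(1+\frac{a_3^2\|\mathbf f_J\|^2}{a_1^2}+\frac{a_3^2\|\mathbf f_J'\|^2}{a_2^2}+\frac{a_3^4\|\mathbf f_J\wedge\mathbf f_J'\|^2}{a_1^2a_2^2}\right).\]
Here $J$ runs over sets of indices with $v_j\neq0$, and $\mathbf f_J=\big(\xi(b^{(j)})\cdot\tg(x)/v_j\big)_{j\in J}$. This is a sum of boundedly many squares of constants and of multiples of the functions \eqref{eq:family}. So Lemma \ref{lem:qnd} applies with a uniform $C'$. The functions \eqref{eq:family} have suprema $\asymp1$ on $3U$. Hence, with $a_j=a_3$ for $j>3$,
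\begin{equation}\label{eq:sup}
\sup_{x\in3U}\|\Gamma\|_{x,a}\asymp\max_k\prod_{j\leq k}\frac{v_j}{a_j}\prod_{j>k}u_j=\prod_j\max\Big(u_j,\frac{v_j}{a_j}\Big).
\end{equation}

Now take
\[a=(KS^{0.02},KS^{0.86},KS),\qquad\bar a=(KS^{0.02},KS^{0.86},S),\]
and let $\Gamma$ attain $Z^*(a)$. Suppose that $\Gamma$ has rank at least $3$ and $v_3>Su_3$. Then $v_j>Su_j$ for $j=1,2$, and \eqref{eq:sup} gives
\[Z^*(KS,KS,KS)\gg\frac{S^2}{a_1a_2}Z^*(a)=K^{-2}S^{1.12}Z^*(a).\]
By \eqref{eq:lattice} and \eqref{eq:covol}, the left side is $O\big(K^{n+1}A(S)N(\bt,T)\big)$, while $Z^*(a)\geq Z^*(1,1,1)\gg N(\bt,T)$. So $A(S)\gg S^{1.11}$, contrary to the hypothesis. Thus $v_j\leq Su_j$ for all $j\geq3$, and \eqref{eq:sup} shows that $Z^*(\bar a)\gg Z^*(a)$.

Finally let $\xi(b)$ satisfy \eqref{eq:tangent}, with $|b_i|\leq e^{t_i}$ for $i\geq1$. Consider the integer vectors $5kb+\bar b$, where $0\leq k\leq K$ and $\|\bar b\|_{x,\bar a}\leq1$. They are distinct because $\|\xi(\bar b)\|\leq S$, and their $\|\cdot\|_{x,a}$-norms are $O(1)$. Therefore
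\[Z(x,a)\gg KZ(x,\bar a)\geq KZ^*(\bar a)\gg KZ^*(a),\]
and Lemma \ref{lem:qnd} finishes the proof.
\end{proof}

We now count resonant points on $\MM$. Removing a tangential set by nondivergence is the idea of \cite{BY}, and treating the rest by nonstationary phase is that of \cite{SST}. Here this has to be done at a whole sequence of scales, and positivity of $\beta$ carries the estimate from each scale to the next.

\begin{prop}\label{prop:cover}
Let $(\bt,T)$ have an $\eta$-gap, with $R_0=e^{\eta T}$ large. Let $R_1>R_0$, and suppose that $A(S)\ll S^{1.1}$ for $1\leq S\leq R_1$. Put $R_{j+1}=R_j^{0.99}$ for $j\geq1$, and define $J$ by $R_J>R_0\geq R_{J+1}$. Then $\{x\in U\mid g(x)\text{ is resonant}\}$ is covered by
\begin{enumerate}
\item[(i)] $O\big(R_1^{m+1}/A(R_1)\big)$ balls of radius $1/R_1$, together with
\item[(ii)] $O\big(R_j^{m-\alpha/2}\big)$ balls of radius $1/R_j$, for each $1\leq j\leq J$.
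\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_j(\lambda)$ be the set of $x\in3U$ for which some $\xi\in\supp\nu$ satisfies
\[R_j^{0.6}\leq\|\xi\|\leq R_j,\qquad|\xi\cdot\tg(x)|+R_j^{-1/2}|\xi\cdot\tg'(x)|\leq\lambda R_j^{0.01}.\]
For fixed $\lambda\geq1$, summing Lemma \ref{lem:tangent} over $S=2^{-k}R_j\geq R_j^{0.6}$ gives $\vol Y_j(\lambda)\ll R_j^{-\alpha/2}$. By Taylor's formula, moving $x_1$ by $O(R_j^{-1/2})$ and the other coordinates by $O(R_j^{-1})$ only multiplies $\lambda$ by a constant.

This has two consequences. First, $Y_j(\lambda)\cap U$ can be covered as in (ii). Second, convolution in $x_1$ produces a measurable function $\chi_j\colon2U\to[0,1]$, smooth in $x_1$, such that
\[\chi_j=0\text{ on }Y_j(1),\qquad\chi_j=1\text{ off }Y_j(\lambda_1),\qquad\partial_1^k\chi_j\ll_kR_j^{k/2},\]
where $\lambda_1$ is a constant. Fix a smooth $\chi_0\geq0$ supported in the interior of $2U$ and equal to $1$ near $U$. Fix also a smooth $\psi\geq0$ supported in $[1/2,3]$ and equal to $1$ near $[1,2]$. For $1\leq j\leq J+1$ put
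\[X_j=\chi_0\prod_{i=j}^J\chi_i,\qquad F_j(x)=\int\psi(u)\int\Psi(\xi/R_j)\,e\big(u\,\xi\cdot\tg(x)\big)\,d\nu(\xi)\,du .\]
The inner integral is a convolution of $\beta$ with a dilate of $\widehat\Psi$, so it is nonnegative. We claim that
\begin{equation}\label{eq:step}
\int X_j(F_j-F_{j+1})\,dx=O(R_j^{-0.1})\qquad(1\leq j\leq J).
\end{equation}

For $\|\xi\|<R_j^{0.6}$ we have $\Psi(\xi/R_j)-\Psi(\xi/R_{j+1})\ll R_j^{1.2-1.98}$, since $\Psi$ is even. These frequencies have mass $O(R_j^{0.66})$, so they contribute $O(R_j^{-0.12})$.

Now let $\xi\in\supp\nu$ with $R_j^{0.6}\leq\|\xi\|\leq R_j$. Fix $x_2,\ldots,x_m$ and use the variables $u$ and $R_j^{1/2}x_1$. The amplitude $\psi X_j$ has bounded derivatives. On its support the phase $\phi=u\,\xi\cdot\tg$ satisfies $\|\nabla\phi\|\gg R_j^{0.01}$, and each higher derivative of $\phi$ is $O(\|\nabla\phi\|)$. Repeated integration by parts bounds the integral over $(u,x)$ by $O(R_j^{-2})$. These frequencies have mass $O(R_j^{1.1})$, and \eqref{eq:step} follows.

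We have $X_j\leq X_{j+1}$ and $F_{j+1}\geq0$. The gap gives $F_{J+1}\ll1$. Adding the estimates \eqref{eq:step}, we obtain
\begin{equation}\label{eq:moment}
\int X_1F_1\,dx\ll1 .
\end{equation}

Let $x^*\in U$ lie outside every $Y_j(\lambda_2)$, where $\lambda_2$ is a large constant, and let $g(x^*)$ be resonant with denominator $q$. Suppose that $x$ and $u$ are within a small multiple of $1/R_1$ of $x^*$ and $q/Q$. Then $X_1(x)=1$. By \eqref{eq:resonant} and \eqref{eq:A}, the inner integral in $F_1(x)$ is $\gg A(R_1)$. So $X_1F_1\gg A(R_1)/R_1$ on a ball of radius $\asymp1/R_1$ about $x^*$. By \eqref{eq:moment}, such points $x^*$ are covered as in (i).
\end{proof}

\section{Proof of Main Theorems}

Let $W^\eta(\btau)$ be the set of $\y$ for which infinitely many $q\in\N$ satisfy $\dz{qy_i}\leq q^{-\tau_i+\eta}$ for all $i$. Put $W(\btau)=\bigcap_{\eta>0}W^\eta(\btau)$. By compactness of the simplex,
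\begin{equation}\label{eq:union}
W_v^\times=\bigcup_{|\btau|=v}W(\btau).
\end{equation}

\begin{theorem}\label{thm:weighted}
Let $\LL$ be any affine subspace of positive dimension, and let $\MM$ be a nondegenerate submanifold of $\LL$. There is $\kappa_0>0$ such that the following hold for all $\btau\in[0,\infty)^n$.
\begin{enumerate}
\item[(a)] If $0\leq c<c_\LL(\btau)$, then for some $\eta>0$
\[\codim_\LL W^\eta(\btau)\geq\min(c,1),\qquad\codim_\MM W^\eta(\btau)\geq\min(c,\kappa_0).\]
\item[(b)] $\codim_\LL W(\btau)\leq c_\LL(\btau)$.
\item[(c)] If $\gamma_\LL(\btau)<\tau_*/(1+\tau_*)$, then $\codim_\LL W(\btau)\leq\gamma_\LL(\btau)$. If moreover $\gamma_\LL(\btau)<1/2$, then $\codim_\MM W(\btau)\leq\gamma_\LL(\btau)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Choose $\epsilon$ for which Condition \ref{cond} fails. Take $\eta$ so small that the pairs in Lemma \ref{lem:gap} satisfy $\|\bt/T-\btau\|\leq\epsilon$. If $z\in\Omega$ and $h(z)\in W^\eta(\btau)$, then $z$ lies in infinitely many $E_k$.

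In case (i) of that lemma put $R=e^{\eta k/(d+1)}$. Then $E_k$ is covered by $O(R^{d-1})$ balls of radius $1/R$. Taking $\Omega=g(U)$ and using that $\xi\cdot\tg$ is good, we also cover $U\cap g^{-1}(E_k)$ by $O(R^{m-\alpha_0})$ such balls.

In case (ii), the inequality \eqref{eq:growth} fails once $k$ is large. Let $R_1$ be the infimum of the $R\geq1$ with $A(R)>R^{1+c}$. The function $A$ is right continuous and equals $1$ on $[1,R_0]$. With \eqref{eq:A} this gives
\[R_1>R_0=e^{\eta T},\qquad A(R_1)\geq R_1^{1+c},\qquad A(S)\ll S^{1+c}\quad(1\leq S\leq R_1).\]
By Lemma \ref{lem:dual}, the ball of radius $1/R_1$ about each point $(q/Q)\widetilde z$ arising from $E_k$ has $\beta$-measure $\gg R_1^{-d-1}A(R_1)$. All these balls lie in a fixed bounded set, which has $\beta$-measure $O(1)$. So $E_k$ is covered by $O(R_1^{d-c})$ balls of radius $1/R_1$. For $\MM$ we first replace $c$ by $\min(c,0.1)$, and then use the cover of Proposition \ref{prop:cover}.

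In every case the radii are exponentially small in $k$. The Hausdorff--Cantelli lemma proves the claim for $\LL$. It proves the claim on $U$ with $\kappa_0=\min(0.1,\alpha_0,\alpha/2)$, and finitely many such charts cover $\MM$.
\end{proof}

For (b) we project $\beta$ radially to $\LL$. We bound the projected measure at each scale by its behavior at larger scales, through the double counting of Kaufman \cite{Kaufman}. Bootstrapping for radial projections of general sets is developed in \cite{OSW}. In our situation Lemma \ref{lem:dual} makes the argument elementary.

We use the following theorem of Falconer \cite{Falconer}, in which $\mathcal H^D_\infty$ denotes Hausdorff content and $0<D\leq d$. Suppose that open sets $O_j\subset\R^d$ satisfy
\begin{equation}\label{eq:content}
\mathcal H^D_\infty(O_j\cap I)\geq c_0\ell^D
\end{equation}
for every cube $I$, where $\ell$ is the side of $I$ and $c_0>0$ is fixed. Then $\dim\bigcap_jO_j\geq D$.

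\begin{proof}[Proof of (b)]
Let Condition \ref{cond} hold with $c<d$, and let $0<D<D'<d-c$. It suffices to prove \eqref{eq:content} for
\[O_j=\big\{z\mid\text{some }q\geq j\text{ has }\dz{qh_i(z)}<q^{-\tau_i+1/j}\text{ for all }i\big\}.\]
Fix $j$ and $I$. Take $\epsilon=1/(3j)$, and let $T\to\infty$ through the pairs of Condition \ref{cond}. Implied constants may depend on $I$, $j$ and the exponents. Define a measure on $\R^d$ by
\[\mu(Y)=\beta\{u\widetilde z\mid1\leq u\leq2,\ z\in Y\}.\]
By \eqref{eq:beta} it has density
\[\frac1{N_0Q}\sum_{Q\leq q\leq2Q}(q/Q)^d\prod_{i=1}^n\Phi_{t_i}(qh_i(z))\leq e^{O(T)}.\]
By \eqref{eq:Phi} and the rapid decay of $\widehat\varphi$, we have $\mu(I\setminus O_j)\to0$. The gap and \eqref{eq:A} give $\int\widehat F\,d\nu\to\widehat F(0)$ for every Schwartz function $F$. So $\beta$ tends vaguely to Lebesgue measure, and $\mu$ tends to $\int_1^2u^d\,du$ times Lebesgue measure.

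Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:balls}
\beta(B(w,\rho))\ll\begin{cases}\rho^{d+1},&R_0^{-1}\leq\rho\leq1,\\ \rho^{d-c},&\rho\leq R_0^{-1}.\end{cases}
\end{equation}
Let $\theta_0\geq R_0^{-1}$ be a power of $2$ comparable to $R_0^{-\min(1,(d-c-D')/2)}$. Covering a tube by balls, we get
\begin{equation}\label{eq:coarse}
\mu(B(z,\theta))\ll\theta^d\qquad(z\in I,\ \theta_0\leq\theta\leq1).
\end{equation}
Also, for any fixed $C$, \eqref{eq:balls} shows that
\[\mathcal E:=\theta_0^{-1}\int_{\|w\|\leq C\theta_0}\|w\|^{-D'}d\beta(w)\ll\theta_0^{d-D'}+\theta_0^{-1}R_0^{-(d-c-D')}.\]
Thus $\mathcal E$ is exponentially small in $T$.

For powers of two $\theta\leq2\theta_0$, let $G_\theta$ be the set of $z\in I$ such that $\mu(B(z,\rho))\leq\rho^{D'}$ for all powers of two $\rho\in[\theta,\theta_0]$. In particular $G_{2\theta_0}=I$. Let $\theta\leq\theta_0$. By this definition and \eqref{eq:coarse},
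\begin{equation}\label{eq:frostman}
\mu(G_{2\theta}\cap B)\ll\rho^{D'}\qquad\text{for every ball $B$ of radius }\rho\geq\theta .
\end{equation}
For $z\in I$ consider the symmetric convex body
\[K_z=\{(u,\zeta)\in\R\times\R^d\mid|u|\leq\theta_0,\ \|\zeta-uz\|\leq2\theta\}.\]
The tube defining $\mu(B(z,\theta))$ is covered by $\theta_0^{-1}$ translates of $K_z$. By Lemma \ref{lem:dual},
\[\mu(B(z,\theta))\ll\theta_0^{-1}\beta(K_z).\]
For fixed $w\neq0$, the set $\{z\in I\mid w\in K_z\}$ is empty unless $\|w\|\ll\theta_0$, and it lies in a ball of radius $O(\theta/\|w\|)$. Since $\beta$ has no atoms, Fubini's theorem and \eqref{eq:frostman} give
\[\int_{G_{2\theta}}\mu(B(z,\theta))\,d\mu(z)\ll\mathcal E\,\theta^{D'}.\]
Hence $\mu(G_{2\theta}\setminus G_\theta)\ll\mathcal E$. The density bound shows that $G_{2\theta}=G_\theta$ for all but $O(T)$ values of $\theta$. So $G=\bigcap G_\theta$ satisfies $\mu(I\setminus G)\to0$.

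For large $T$ we now have $\mu(G\cap O_j)\geq\ell^d/2$. Moreover, every ball $B$ of radius $\rho\leq\sqrt d\,\ell$ satisfies
\[\mu(G\cap B)\leq C_d\,\ell^{d-D}\rho^D,\]
with $C_d$ depending only on $d$. For $\rho$ below a threshold independent of $T$, this follows from \eqref{eq:frostman}, as $D'>D$. Above that threshold it follows from the vague convergence of $\mu$. The mass distribution principle gives \eqref{eq:content}.
\end{proof}

For (c) we combine Minkowski's theorem with mass transference, as in \cite{BLVV,BLW}. The new ingredient is the gain from the polar body in \eqref{eq:lattice}.

The Mass Transference Principle \cite{BV1} is used in the following form. Let $r_j\to0$ and $0<D\leq1$. If $\limsup B(x_j,r_j^D)$ has full measure in an interval, then $\limsup B(x_j,r_j)$ has dimension at least $D$ there. We also use the slicing inequality \cite[Theorem 7.7]{Mattila}: a Borel subset of $\R^m$ that meets a positive measure family of parallel lines in dimension at least $D$ has dimension at least $m-1+D$.

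\begin{proof}[Proof of (c)]
Take $c$ with $\gamma_\LL(\btau)<c<\tau_*/(1+\tau_*)$, and with $c<1/2$ in the case of $\MM$. Let $y_k$ be a nonconstant coordinate with $\tau_k=\tau_*$. Choose a local parametrization $f$ of $\MM$, or an affine one of $\LL$, on a box where $|f_k'|\gg1$. Fix $x_2,\ldots,x_m$ and write $x$ for $x_1$.

Put $Q=e^T$ and $\Delta=Q^{c(1+\tau_*)-\tau_*}$, so that $\Delta\to0$ as $T\to\infty$. The body
\[K=\big\{\big(q,\ qf(x)+\lambda f'(x)+\zeta\big)\mid|q|\leq Q,\ |\lambda|\leq\Delta,\ |\zeta_i|\leq Q^{-\tau_i}/4\big\}\]
has volume $\gg Q^{1-|\btau|+c(1+\tau_*)}$. Every form counted by $N(T\btau,T)$ is $O(1)$ on $K$. So \eqref{eq:lattice} gives
\[\#K\gg Q^{1-|\btau|+c(1+\tau_*)}N(T\btau,T),\]
which tends to infinity along a sequence of $T$. For these $T$ the body contains a nonzero integer point $(q,\mathbf p)$. Since $\Delta\to0$ we have $q\neq0$, and we may assume $1\leq q\leq Q$.

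Put $x^*=x+\lambda/q$. As $\Delta\leq q^{c(1+\tau_*)-\tau_*}$, we have
\begin{equation}\label{eq:center}
|x-x^*|\leq q^{-(1-c)(1+\tau_*)},\qquad|qf_i(x^*)-p_i|\leq Cq^{-\tau_i}\quad(1\leq i\leq n),
\end{equation}
with $C$ a constant. Indeed, the Taylor error vanishes for constant coordinates and for affine $f$. Otherwise it is $O(\Delta^2/q)=O(q^{-\tau_*})$, because $c<1/2$. The denominators $q$ obtained in this way are unbounded unless $f_k(x)$ is rational, which excludes only countably many $x$.

For each $(q,\mathbf p)$ for which the second system in \eqref{eq:center} is solvable, choose one solution. Take the interval about it of radius $r=C'q^{-1-\tau_*}$. Any two solutions differ by $O(q^{-1-\tau_*})$, since $|f_k'|\gg1$. So for a large constant $C'$, almost every $x$ lies in infinitely many of the concentric intervals of radius $r^{1-c}$. Points in infinitely many of the original intervals are mapped into $W(\btau)$. Mass transference and slicing show that $W(\btau)$ has codimension at most $c$.
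\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:inherit} and \ref{thm:all}]
The set $W^\eta(\btau)$ contains $W(\btau')$ for all $\btau'$ near $\btau$. So \eqref{eq:union}, compactness and part (a) give
\begin{equation}\label{eq:upper}
\codim_\LL W_v^\times\geq\min\Big(1,\inf_{|\btau|=v}c_\LL\Big),\qquad
\codim_\MM W_v^\times\geq\min\Big(\kappa_0,\inf_{|\btau|=v}c_\LL\Big).
\end{equation}
The Jarn\'\i k--Besicovitch theorem, applied to one nonconstant coordinate, gives
\begin{equation}\label{eq:trivial}
\codim_\LL W_v^\times\leq\frac{v-1}{v+1}<1 .
\end{equation}
Together with part (b), this proves Theorem \ref{thm:all}.

If no coordinate is constant and $|\btau|\geq1$, then $\tau_*\geq1/n$. Put $\kappa=\min\big(\kappa_0,\frac1{n+1}\big)$ and $\gamma=\min_{|\btau|=v}\gamma_\LL(\btau)$. By \eqref{eq:upper} and Lemma \ref{lem:compare}, both codimensions are at least $\min(\kappa,\gamma)$. If $\gamma<\kappa$, both are at most $\gamma$ by part (c). This proves Theorem \ref{thm:inherit}.
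\end{proof}

\section{A Special Case: Hyperplanes}

Let $\LL$ be given by \eqref{eq:hyper}, with the coordinates ordered so that $a_1\cdots a_{s-1}\neq0$. Then
\[Pb=(b_0+a_nb_1,\ b_2+a_1b_1,\ \ldots,\ b_n+a_{n-1}b_1).\]
Put $\vartheta=\sigma/(1+\sigma)$ and $u=\min(\tau_1,\ldots,\tau_s)$.

\begin{lem}\label{lem:hyper}
$\vartheta(1+u)-1\leq\delta_\LL(\btau)\leq\max\big(0,\ u-1,\ \vartheta(1+u)-1\big)$.
\end{lem}

\begin{proof}
Let $Q=e^T$. The body defining $N(T\btau,T)$ lies within $O(1/Q)$ of a segment of length $O(Q^u)$. Suppose that its integer points span a subspace of dimension $j\geq2$. Their number is then at most a constant times the volume of the section, which is $O(Q^{u-j+1})$.

Suppose instead that they are the multiples of one vector $b$ with $b_1=q\geq1$. Then
\[N(T\btau,T)\ll1+\min\Big(\frac{Q^u}q,\frac1{Q\|Pb\|}\Big).\]
If $\sigma=\infty$ we use the bound $Q^u$. Otherwise $\|Pb\|\gg q^{-w}$ for every $w>\sigma$, and the minimum is $O\big(Q^{(wu-1)/(1+w)}\big)$. This proves the upper bound.

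For $0<w<\sigma$ there are vectors $b$ with $b_1=q$ arbitrarily large and $\|Pb\|\leq q^{-w}$. They have $b_i=0$ for $i>s$. Define $Q$ by $Q^{1+u}=q^{1+w}$. The multiples of $b$ give $N(T\btau,T)\gg Q^u/q=Q^{(wu-1)/(1+w)}$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $s\geq2$ and $|\btau|=v$. Then $u\leq v/s$ and $\tau_*\leq v-(s-1)u$. We bound $\gamma_\LL(\btau)$ from below according to which term attains the maximum in Lemma \ref{lem:hyper}.

The first term gives $\frac{v-1}{v+1}$. The second gives
\[\frac{v-u}{1+v-u}\geq\frac v{v+2}\geq\frac{v-1}{v+1}.\]
The third occurs only for $u\geq1/\sigma$, and it gives
\[\frac{v-\vartheta(1+u)}{1+v-(s-1)u}.\]
This is monotone in $u\in[1/\sigma,v/s]$. It is at least $\frac{v-1}{v+1}$ at the left endpoint, and equals $\frac{sv}{s+v}-\vartheta$ at the right one. By \eqref{eq:upper} and Lemma \ref{lem:compare}, the codimension is at least the right side of \eqref{eq:formula}.

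For the reverse inequality we may assume, by \eqref{eq:trivial}, that $\frac{sv}{s+v}-\vartheta<\frac{v-1}{v+1}$. Take $\tau_1=\cdots=\tau_s=u=v/s$ and all other $\tau_i=0$. Since $\vartheta\leq1$, our assumption implies
\[\frac{(s-1)u-1}{1+u}<\frac{su-1}{su+1},\]
that is, $(s-2)u<1$. This in turn is equivalent to $\frac{v-1}{v+1}<\frac u{1+u}$. So Lemma \ref{lem:hyper} gives
\[\gamma_\LL(\btau)\leq\Big(\frac{sv}{s+v}-\vartheta\Big)_+<\frac{\tau_*}{1+\tau_*},\]
and Theorem \ref{thm:weighted}(c) completes the proof of \eqref{eq:formula}.

Now let $s=1$, so that $y_1=a_n$ on $\LL$. If $v\leq\sigma$, then $\LL\subset W_v^\times$. Let $v>\sigma$. When $u=\tau_1>\sigma$, the set $W^\eta(\btau)$ misses $\LL$ for small $\eta$. When $u\leq\sigma$, we have $u\leq\vartheta(1+u)$ and $\tau_*\leq v-u$. The monotonicity argument above, now on $[1/\sigma,\sigma]$, gives
\[\gamma_\LL(\btau)\geq\min\Big(\frac{v-1}{v+1},\frac{v-\sigma}{1+v-\sigma}\Big).\]
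As before, Theorem \ref{thm:weighted}(a) and compactness give the same lower bound for the codimension.

Conversely, choose $q_j\to\infty$ with $\dz{q_ja_n}\leq q_j^{-\sigma+o(1)}$. Apply mass transference in the coordinate $y_2$ to the intervals of radius $q_j^{-1-v+\sigma}$ about the fractions $p/q_j$. This bounds the codimension by $\frac{v-\sigma}{1+v-\sigma}$, and \eqref{eq:trivial} supplies the other bound.
\end{proof}

\begin{remark}
The inheritance proved here is limited in two ways. The constant $\kappa$ is small, and we do not know its best value. Also, if some coordinate is constant on $\LL$, then for $W_v^\times$ we obtain in general only the inequality $\codim_\MM W_v^\times\geq\min(\kappa_0,\codim_\LL W_v^\times)$. Whether small codimensions are inherited exactly in that case remains open.
\end{remark}

\end{document}
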